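\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathcal F}
\newcommand{\N}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\aeff}{a^{\rm eff}}
\newcommand{\wt}{\widetilde}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Homogenization of random parabolic operators.\\ Diffusion approximation for all scalings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider divergence form parabolic operators with coefficients $a(x/\eps,t/\eps^\alpha)$, periodic in space and random stationary in time. For every $\alpha>0$ and in every dimension we prove that the fluctuations of solutions, divided by $\eps^{\alpha/2}$, converge to the solution of a linear SPDE with additive noise. The coefficients are only measurable and uniformly elliptic, and the initial function is only square integrable. For the maximum correlation coefficient it suffices that $\sum_k\rho(2^k)<\infty$, and this condition is sharp.
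\end{abstract}

\section{Introduction}

The aim of this paper is to describe the random fluctuations of the solution of
\begin{equation}\label{pb}
\partial_tu^\eps=\dv\Big(a\Big(\frac x\eps,\frac t{\eps^\alpha}\Big)\nabla u^\eps\Big)\quad\text{in }\R^n\times(0,\infty),\qquad u^\eps(\cdot,0)=g,
\end{equation}
where $\alpha>0$ and $a(z,\tau)$ is periodic in $z$ and stationary in $\tau$. By \cite{ZKO,KP}, $u^\eps$ converges to the solution of a deterministic problem
\begin{equation}\label{hom}
\partial_tu^0=\dv(\aeff\nabla u^0),\qquad u^0(\cdot,0)=g .
\end{equation}
The matrix $\aeff$ depends on the sign of $\alpha-2$.

Kleptsyna, Piatnitski and Popier \cite{KPP15} found the next term for $\alpha=2$. They proved that $\eps^{-1}(u^\eps-u^0)$, with the corrector subtracted, converges in law to the solution of an SPDE. They assume that $a$ is symmetric and that $g$ is a rapidly decaying $C^4$ function. They also assume that the maximum correlation coefficient $\rho$ is integrable, or that $a$ is driven by an ergodic diffusion.

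We show (Theorem \ref{t1}, Section \ref{s7}) that for \emph{every} $\alpha>0$ the function $\eps^{-\alpha/2}(u^\eps-\E u^\eps)$ converges in law to the solution of
\begin{equation}\label{spde}
dU^0=\dv(\aeff\nabla U^0)\,dt+\nabla^2u^0:dW_t,\qquad U^0(\cdot,0)=0,
\end{equation}
where $W$ is a matrix Brownian motion with an explicit covariance. This holds
\begin{itemize}
\item in any dimension, with no regularity or symmetry of $a$;
\item for all $g\in L^2(\R^n)$;
\item if $\sum_k\rho(2^k)<\infty$, and also under a strong mixing condition that covers the diffusive case.
\end{itemize}
The convergence is in $L^2(0,T;H^{-\sigma}(\R^n))$ for any $\sigma>0$. Theorem \ref{t2} gives the corresponding statements in the strong $L^2$ topology, and contains the theorems of \cite{KPP15}. Theorem \ref{t3} shows that the condition on $\rho$ cannot be weakened.

The closest results for $\alpha\ne2$ are due to the same three authors and concern smooth data. In \cite{KPP24} they treat $\alpha<2$ for coefficients smooth in both variables, and $\alpha\le1$ for smooth functions of a diffusion. In \cite{KPP22} they treat smooth functions of a diffusion for all $\alpha\neq2$, in the weak topology, by a method that requires $n=1$. Their recent paper \cite{KPP26} concerns nonlocal operators with $\alpha=2$. To our knowledge, for $n\ge2$ the range $\alpha>2$ was open even for smooth coefficients, and so was the diffusive case with $1<\alpha<2$. Fields that decorrelate in space as well are studied in \cite{ABM,GX}; periodic fields are not of that kind.

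The main difficulty is the case $\alpha>2$. The fluctuations are then much smaller than the corrector, and for rough coefficients no expansion of the required accuracy is available. We instead estimate the fluctuations of the propagator by an induction on time scales that does not use periodicity (Section \ref{s5}). For $\alpha>2$ we centre at $\E u^\eps$. We do not expand this mean in powers of $\eps$, as \cite{KPP22} does in its smooth one-dimensional setting.

Several ideas come from elsewhere. Improving an exponent through approximate additivity is modelled on Armstrong, Kuusi and Mourrat \cite{AKM} and on Gloria and Otto \cite{GO}. The noise for $\alpha>2$ is an analogue of the homogenization commutator \cite{DGO} and of Khasminskii's normal deviations \cite{Kh}. The Floquet--Bloch decomposition is used in the spirit of Birman and Suslina \cite{BS}.

\section{The setup}

Let $\mathcal T_\tau$ be an ergodic measure preserving flow on $(\Omega,\F,\mathbf P)$. Let $a(z,\tau)=\mathbf a(z,\mathcal T_\tau\omega)$, where $\mathbf a$ is a real measurable matrix function on $\T^n\times\Omega$. Denote by $\F_I$ the completed $\sigma$-algebra generated by $a(\cdot,\tau)$, $\tau\in I$. The mixing coefficients are
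\[
\rho(r)=\sup|\mathrm{Corr}(X,X')|,\qquad \gamma(r)=\sup|\mathbf P(A\cap A')-\mathbf P(A)\mathbf P(A')|,
\]
where $X,A$ are $\F_{\le0}$-measurable and $X',A'$ are $\F_{\ge r}$-measurable. We assume the following.
\begin{itemize}
\item[\bf H1] $a\zeta\cdot\zeta\ge\lambda|\zeta|^2$ and $|a\zeta|\le\lambda^{-1}|\zeta|$ for all $\zeta\in\R^n$, with $\lambda>0$.
\item[\bf H2] $g\in L^2(\R^n)$.
\item[\bf H3] At least one of the following holds:

(a) $\sum_{k\ge0}\rho(2^k)<\infty$;

(b) $\int_0^\infty\gamma(r)\,dr<\infty$ and, if $\alpha>2$, $\gamma(r)=O(r^{-K})$ for every $K$.
\end{itemize}
For example, (a) holds if $\rho(r)\le C(\log r)^{-1-\delta}$ with $\delta>0$.

We put
\[
h=\eps^\alpha,\qquad\kappa=\eps^{\alpha-2},\qquad\kappa_+=\max(1,\kappa),\qquad b(z,s)=a(z,s/\kappa).
\]
In the \emph{cell variables} $z=x/\eps$, $s=t/\eps^2$, equation \eqref{pb} has the coefficient $b$. We write $\la\cdot\ra$ for the mean over $\T^n$, and $Qf=f-\la f\ra$. The spatial $L^2$ norm and inner product are $\|\cdot\|$ and $(\cdot,\cdot)$. For a random variable $Y$, possibly vector valued, $\wt Y=Y-\E Y$ and $\|Y\|_q=(\E\|Y\|^q)^{1/q}$. Constants $c,C$ and those implied by $\lesssim$ and $\asymp$ are deterministic and independent of $\eps$ and $\kappa$.

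\section{Homogenization results}

Let $\theta\in Y^*:=[-\pi,\pi)^n$ and $D=\nabla+i\theta$. Suppose that $\la w\ra=0$ and $\partial_sw=QD\cdot(bDw)+f$, where $|(f,\varphi)|\le F(s)\|D\varphi\|$ for all $\varphi$ of zero mean. Since $\|Dw\|\ge\pi\|w\|$, the energy inequality gives
\begin{equation}\label{en}
\|w(s)\|^2+\int_s^{s+1}\|Dw\|^2\lesssim e^{-cs}\|w(0)\|^2+\int_0^{s+1}e^{-c(s-r)}F(r)^2\,dr .
\end{equation}
With $\theta=0$ this shows that the cell problem
\[
\partial_s\chi_\kappa=\dv\big(b(\mathbf I+\nabla\chi_\kappa)\big),\qquad\la\chi_\kappa\ra=0,
\]
has a unique stationary solution, and that $\|\chi_\kappa(s)\|^2+\int_s^{s+1}\|\nabla\chi_\kappa\|^2\le C$. By local boundedness of solutions \cite{Ar}, also $|\chi_\kappa|\le C$. We set
\[
\chi^\xi=\xi\cdot\chi_\kappa,\qquad A(s)=\la b(\mathbf I+\nabla\chi_\kappa)\ra,\qquad\aeff_\kappa=\E A(s).
\]
Let $u_\kappa$ solve \eqref{hom} with $\aeff_\kappa$ in place of $\aeff$. Testing the cell problem with $\chi^\xi$ gives
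\begin{equation}\label{coer}
\xi\cdot A\xi\ge\lambda|\xi|^2+\tfrac12\tfrac d{ds}\|\chi^\xi\|^2 .
\end{equation}

Let $\bar a=\E a$. Denote by $\chi_-(\cdot,\tau)$, $\chi_+$ and $\chi_+^*$ the zero mean periodic solutions of $\dv(\mathsf a(\mathbf I+\nabla\chi))=0$ for $\mathsf a=a(\cdot,\tau)$, $\bar a$ and $\bar a^T$, respectively. The effective matrix and a centred stationary process $\Psi$ are defined as follows:
\[
\begin{array}{lll}
\alpha<2:&\aeff=\E\la a(\mathbf I+\nabla\chi_-)\ra,&\Psi(\tau)=\la a(\mathbf I+\nabla\chi_-)\ra(\tau)-\aeff;\\[1mm]
\alpha=2:&\aeff=\aeff_1,&\Psi(\tau)=A(\tau)-\aeff;\\[1mm]
\alpha>2:&\aeff=\la\bar a(\mathbf I+\nabla\chi_+)\ra,&\Psi(\tau)=\la(\mathbf I+\nabla\chi_+^*)^T(a(\cdot,\tau)-\bar a)(\mathbf I+\nabla\chi_+)\ra.
\end{array}
\]

\begin{lemma}\label{lcor}
We have $\|\nabla\chi_\kappa(\cdot,\kappa\tau)-\nabla\chi_-(\cdot,\tau)\|_2\to0$ as $\kappa\to\infty$, and $\|\nabla\chi_\kappa-\nabla\chi_+\|_2\to0$ as $\kappa\to0$. In particular $\aeff_\kappa\to\aeff$ as $\eps\to0$.
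\end{lemma}
\begin{proof}
Let $\chi_-^\delta$ be the mollification of $\chi_-$ in $\tau$ at scale $\delta$. The function $w=\chi_\kappa(\cdot,s)-\chi_-^\delta(\cdot,s/\kappa)$ is stationary and satisfies
\[
\partial_sw=\dv(b\nabla w)+\dv\big(b\nabla(\chi_-^\delta-\chi_-)\big)-\kappa^{-1}\partial_\tau\chi_-^\delta .
\]
The averaged energy identity gives $\|\nabla w\|_2\lesssim\|\nabla(\chi_-^\delta-\chi_-)\|_2+C_\delta/\kappa$. Let $\kappa\to\infty$ and then $\delta\to0$.

Now let $w=\chi_\kappa-\chi_+$ and $\Phi(\tau)=(a(\cdot,\tau)-\bar a)(\mathbf I+\nabla\chi_+)$. Then $\partial_sw=\dv(b\nabla w+\Phi(s/\kappa))$, so $\lambda\|\nabla w\|_2^2\le|\E(\Phi,\nabla w)|$. Let $\pi_J$ be the projection onto the first $J$ Fourier modes. By the equation, $\|\pi_J\nabla(w(s)-w(0))\|\le C_J\sqrt s$ for $s\le1$. Averaging over $s\in(0,\sqrt\kappa)$, we find
\[
|\E(\Phi,\nabla w)|\le C\|\Phi-\pi_J\Phi\|_2+C_J\kappa^{1/4}+C_J\Big\|\sqrt\kappa\int_0^{1/\sqrt\kappa}\Phi(\tau)\,d\tau\Big\|_2 .
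\]
Let $\kappa\to0$, using the mean ergodic theorem, and then $J\to\infty$.
\end{proof}

\section{Technical statements}

\subsection{Sums of mixing variables}

\begin{lemma}\label{lmix}
Let $y,y_j$ be bounded centred random variables in a separable Hilbert space.

\emph{(i)} If $y$ is $\F_{\le0}$-measurable and $q\ge2$, then
\[
\|\E[y|\F_{\ge r}]\|_q\le\min\big(2\rho(r)^{2/q}\|y\|_q,\ C\gamma(r)^{1/q}\|y\|_\infty\big).
\]

\emph{(ii)} Let $y_j$ be $\F_{I_j}$-measurable, where $I_1,\dots,I_N$ are consecutive intervals of length $\ell\ge1$. Under \emph{H3(a)}, $\|\sum y_j\|_2^2\lesssim\sum\|y_j\|_2^2$. In general, for any integer $J\ge1$,
\[
\Big\|\sum y_j\Big\|_2^2\le(2J+1)\sum\|y_j\|_2^2+C\sum_{k\ge J}\gamma(k\ell)\sum\|y_j\|_\infty^2 .
\]
\end{lemma}
\begin{proof}
Let $y,y'$ be centred and measurable with respect to a past and a future at distance $r$. Summing over coordinates gives $|\E(y,y')|\le\rho(r)\|y\|_2\|y'\|_2$. By \cite{DP}, also $|\E(y,y')|\le C\gamma(r)\|y\|_\infty\|y'\|_\infty$. These bounds give (i) for $q=2$, hence for all $q$ by interpolation with $L^\infty$. They also give the last inequality.

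The inequality under H3(a) is due to Utev \cite{Ut}; here is a proof. Let $K_N^2$ be the best constant for $N$ terms, and let $r=\lfloor\sqrt N\rfloor$. The middle third of the indices contains $r$ consecutive ones that carry a fraction $O(N^{-1/2})$ of $\sum\|y_j\|_2^2$. Removing them leaves two sums at distance at least $r$. Hence $K_N\le(1+\rho(r)+CN^{-1/4})K_{\lceil2N/3\rceil}$ for large $N$. By H3(a), $K_N$ is bounded.
\end{proof}

Set $W^\eps(t)=\sqrt h\int_0^{t/h}\Psi(\tau)\,d\tau$.

\begin{lemma}\label{lclt}
\emph{(i)} $\|\int_0^s\wt A\|_2^2\lesssim\kappa_+s$ for all $\kappa,s>0$.

\emph{(ii)} If $\alpha<2$, then $\|\sqrt h\int_0^{t/h}\wt A(\kappa\tau)\,d\tau-W^\eps(t)\|_2\to0$ for each $t$.

\emph{(iii)} The limit $\Lambda=\lim_{r\to\infty}r^{-1}\E(\int_0^r\Psi)^{\otimes2}$ exists, and $\|W^\eps(t)\|_2^2\lesssim t$. The process $W^\eps$ converges in law, in $L^2(0,T)$ and at each fixed time, to a Brownian motion $W$ with covariance $\Lambda$.
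\end{lemma}
\begin{proof}
Let $Y_k$ be the mean of $\wt A$ over $[k\kappa_+,(k+1)\kappa_+]$. Define the centred variable $Y_k^j$ in the same way, with $\chi_\kappa$ replaced by the solution of the cell equation that starts from zero at time $(k-j)\kappa_+$. These variables are bounded, and $|Y_k-Y_k^j|\lesssim\kappa_+^{-1}e^{-cj}$ by \eqref{en}. Apply Lemma \ref{lmix}(ii) to $Y_k^0$, and to $Y_k^j-Y_k^{j-1}$ along each residue class of $k$ modulo $j+1$. We get
\begin{equation}\label{ned}
\Big\|\sum_{k<N}Y_k^0\Big\|_2\lesssim\sqrt N,\qquad\Big\|\sum_{k<N}(Y_k-Y_k^j)\Big\|_2\lesssim\kappa_+^{-1}e^{-cj/2}\sqrt N .
\end{equation}
An incomplete block of length $s\le\kappa_+$ contributes $O(s+\sqrt s)$. This proves (i).

If $\alpha<2$, the variables $Y_k^0-\int_k^{k+1}\Psi$ are bounded and $\F_{[k,k+1]}$-measurable. They tend to zero in $L^2(\Omega)$ by Lemma \ref{lcor}. So (ii) follows from \eqref{ned} with $j=0$ and Lemma \ref{lmix}(ii), where under H3(b) we let $J\to\infty$ after $\eps\to0$.

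For (iii) we use Ibragimov's theorems \cite{I62,I75}. They state that for a bounded centred stationary sequence with $\sum\gamma(k)<\infty$ or $\sum\rho(2^k)<\infty$, the sum of $N$ terms divided by $\sqrt N$ converges to a possibly degenerate normal law, and its variance converges to the variance of that law. If $\alpha\ne2$, apply this to linear forms of $\int_k^{k+1}\Psi$. If $\alpha=2$, apply it to linear forms of $Y_k^j$ and let $j\to\infty$ using \eqref{ned}. Mixing makes increments over disjoint intervals asymptotically independent, so the finite-dimensional laws converge. Finally, (i) and Lemma \ref{lmix} give $\|W^\eps(t)-W^\eps(t')\|_2^2\lesssim|t-t'|$, which implies tightness in $L^2(0,T)$.
\end{proof}

\subsection{Deterministic bounds for the propagator}\label{s42}

In this subsection and in Section \ref{s5}, $a(x,t)$ is any field that is stationary in $t$ and satisfies H1. Periodicity is not required. Let $S(t,r)$ be the propagator of $\partial_tu=\dv(a\nabla u)$; it is $\F_{[r,t]}$-measurable. It acts on a Hilbert space $H$, which is one of the following:
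\begin{itemize}
\item $H=L^2(\R^n)$;
\item if $a$ is periodic with respect to some lattice, the space of functions $e^{i\theta\cdot x}p(x)$ with $p$ periodic, equipped with the mean square norm. Here $\theta$ is not in the dual lattice.
\end{itemize}
Constants do not depend on the lattice or on $\theta$. The adjoint $S^*$ is a propagator for $a^T(x,-t)$, so every estimate below also holds for adjoints.

Let $\Gamma_t(x)=Ct^{-n/2}e^{-c|x|^2/t}$, with constants that may change from line to line. The kernel $G$ of $S(r+t,r)$ has integral one in each variable. By the theorems of Nash and Aronson \cite{Na,Ar}, there is $\beta\in(0,\frac12)$ such that
\begin{equation}\label{nash}
0\le G(x,x')\le\Gamma_t(x-x'),\qquad|G(x+y,x')-G(x,x')|\le(|y|/\sqrt t)^{2\beta}\,\Gamma_t(x-x')
\end{equation}
for $|y|\le\sqrt t$. The same holds in the variable $x'$. Define
\[
|f|_t=\|(1-e^{t\Delta})^{1/2}f\|,\qquad|f|_{t,*}=\sup\{|(f,\varphi)|:|\varphi|_t\le1\}.
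\]
These are Hilbert norms, with $|f|_t\le\|f\|\le|f|_{t,*}$. By Plancherel's identity,
\[
|f|_t^2\asymp\int\Gamma_t(y)\|f(\cdot+y)-f\|^2dy,\qquad|f|_t\le\sqrt t\,\|\nabla f\|,\qquad|f|_t\le|f|_{2t}\le\sqrt2\,|f|_t .
\]

\begin{lemma}\label{ldet}
Let $S=S(r+t,r)$ and $u(s)=S(r+s,r)f$. Then:
\begin{itemize}
\item[\rm(a)] $\|f\|^2-\|Sf\|^2\asymp\int_0^t\|\nabla u\|^2ds\asymp|f|_t^2$.
\item[\rm(b)] $|Sf-f|_{t,*}\lesssim|f|_t$. Also $|Sf-f|\le f^\sharp$ pointwise, where $f^\sharp$ depends only on $f$ and $t$, and $\|f^\sharp\|\lesssim|f|_t$.
\item[\rm(c)] $|Sf|_s\lesssim(s/(s+t))^\beta|f|_{s+t}$ for all $s>0$.
\end{itemize}
\end{lemma}
\begin{proof}
Write $f=f_1+f_2$ with $f_1=e^{t\Delta}f$, so that $\sqrt t\|\nabla f_1\|+\|f_2\|\lesssim|f|_t$. The energy estimate for $u-f_1$ gives $\int_0^t\|\nabla u\|^2\lesssim|f|_t^2$. Conversely, $|\frac d{ds}|u(s)|_t^2|\lesssim\|\nabla u\|^2$. Hence $|f|_t^2\le t\|\nabla u(s)\|^2+C\int_0^t\|\nabla u\|^2$, and we average over $s\in(0,t)$. With the energy identity this proves (a).

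Take $f^\sharp(x)=\int\Gamma_t(y)|f(x+y)-f(x)|\,dy$. It has the stated properties, so $\|Sf-f\|\lesssim|f|_t$. Split $\varphi=\varphi_1+\varphi_2$ as above and use $(Sf-f,\varphi_1)=-\int_0^t(a\nabla u,\nabla\varphi_1)$. This proves (b).

For $s\ge t$, (c) follows from (b). Next,
\[
Sf(x+y)-Sf(x)=\int\big(G(x+y,x')-G(x,x')\big)\big(f(x')-f(x)\big)dx' .
\]
By \eqref{nash} its norm is at most $C(|y|/\sqrt t)^{2\beta}|f|_t$ for $|y|\le\sqrt t$. By the triangle inequality it is at most $C(|y|/\sqrt t)|f|_t$ for larger $y$. Integrating the square against $\Gamma_s(y)$ gives (c) for $s<t$.
\end{proof}

The averaged propagator smooths at the full parabolic rate. The next lemma is a discrete form of the analyticity of semigroups generated by sectorial forms.

\begin{lemma}\label{lritt}
Let $P=\E S(t,0)$. Then $|P^jf|_t\lesssim(j+1)^{-1/2}|f|_{(j+1)t}$ for $j\ge0$.
\end{lemma}
\begin{proof}
Put $T=(j+1)t$. The power $P^i$ is the mean of the propagator over $[0,it]$ for a field glued from independent copies of $a|_{[0,t]}$. So Lemma \ref{ldet}(a),(c) and Jensen's inequality give $\sum_{i\le j}|P^if|_t^2\lesssim|f|_T^2$ and $|P^jf|_T\lesssim|f|_T$. By Lemma \ref{ldet}(b),
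\[
(j+1)\big|((1-P)P^jf,\varphi)\big|=\Big|\sum_{i=0}^j\big((1-P)P^if,(P^*)^{j-i}\varphi\big)\Big|\lesssim|f|_T|\varphi|_T .
\]
By Lemma \ref{ldet}(a), $|\varphi|_t^2\lesssim\|\varphi\|^2-\|P\varphi\|^2\le2\operatorname{Re}((1-P)\varphi,\varphi)$. Take $\varphi=P^jf$.
\end{proof}

\section{Fluctuations of the propagator}\label{s5}

We keep the setting of Section \ref{s42} and assume H3 in the form required for $\alpha>2$. For intervals of length $\ell\ge1$, Lemma \ref{lmix}(ii) then gives, for every $K$,
\begin{equation}\label{var}
\Big\|\sum y_j\Big\|_2^2\lesssim\sum\big(\|y_j\|_2^2+\ell^{-K}\|y_j\|_\infty^2\big).
\end{equation}
Define
\[
\N_q(t)=\sup_{|f|_t\le1}\big(\E|\wt S(t,0)f|_{t,*}^q\big)^{1/q},
\]
the supremum being over deterministic $f$. By Lemma \ref{ldet}(b), $\N_q\le C$.

\begin{prop}\label{pconc}
For every $\eta>0$ and $t\ge1$ we have $\N_2(t)\le C_\eta t^{-1/2+\eta}$. Moreover, there is $\nu\in(0,\frac12)$ such that for deterministic $f$ and $t\ge1$,
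\begin{equation}\label{prod}
\E\big|\wt S(2t,t)\wt S(t,0)f\big|_{t,*}^2\lesssim t^{-1-\nu}|f|_t^2 .
\end{equation}
\end{prop}
\begin{proof}
Let $m\ge2$ be an integer. Put $T=mt$, $S_j=S(jt,(j-1)t)$ and $P=\E S_j$. For $|f|_T\le1$ let $y_j=\wt S_jP^{j-1}f$. By Lemma \ref{lritt}, in the norm $|\cdot|_{t,*}$,
\begin{equation}\label{yj}
\|y_j\|_q\lesssim j^{-1/2}\N_q(t),\qquad\|y_j\|_\infty\lesssim1 .
\end{equation}
Telescoping gives
\begin{equation}\label{tel}
S(T,0)f-P^mf=\sum_{j=1}^mS(T,jt)y_j .
\end{equation}
Since $P^mf$ is deterministic, $\N_q(T)$ is at most twice the supremum over $f$ of the $L^q(\Omega)$ norm of this sum, measured in $|\cdot|_{T,*}$.

\emph{Step 1. For every $q\ge2$, $\N_q(t)\le C_qt^{-\beta/2}$.}
By duality, Lemma \ref{ldet}(c) gives
\[
|S(T,s)y|_{T,*}\lesssim\Big(\frac t{T-s+t}\Big)^\beta|y|_{t,*},\qquad0\le s\le T.
\]
Let $0<\delta\le\frac12$ and $j<m$. By Lemma \ref{ldet}(b),(c),
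\[
\big|\big(S(T,jt)y-S(T,(j+\delta)t)y,\varphi\big)\big|\lesssim|y|_{\delta t}\,|S(T,(j+\delta)t)^*\varphi|_{\delta t}\lesssim\delta^\beta|y|_{t,*}|\varphi|_T .
\]
Put $\mathcal G_j=\F_{\ge(j+\delta)t}$ and
\[
Y_j=S(T,(j+\delta)t)\big(y_j-\E[y_j|\mathcal G_j]\big).
\]
Then $\E[Y_j|\mathcal G_j]=0$, and $Y_j$ is $\mathcal G_{j-2}$-measurable. So the $Y_j$ with even $j$ are reverse martingale differences, and so are those with odd $j$. Burkholder's inequality in Hilbert space gives, in the norm $|\cdot|_{T,*}$,
\[
\Big\|\sum_{j<m}Y_j\Big\|_q\le C_q\N_q(t)\Big(\sum_{j<m}\frac1{j(m-j)^{2\beta}}\Big)^{1/2}\le C_qm^{-\beta}(\log m)^{1/2}\N_q(t).
\]
The term $j=m$ of \eqref{tel} contributes $Cm^{-1/2}\N_q(t)$. The conditional expectations are estimated by Lemma \ref{lmix}(i). Under H3(a) we obtain
\[
\N_q(mt)\le C_q\big(m^{-\beta}(\log m)^{1/2}+m\delta^\beta+m\rho(\delta t)^{2/q}\big)\N_q(t).
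\]
Under H3(b) the term containing $\rho$ is replaced by the additive term $Cm\gamma(\delta t)^{1/q}$. Choose $m$ large and then $\delta$ small. In both cases $\N_q(mt)\le\frac12m^{-\beta/2}\N_q(t)+Ct^{-1}$ for large $t$. Iteration proves the claim. Note that the exponent does not depend on $q$.

\emph{Step 2. Random arguments.}
We claim that there is $\nu\in(0,\frac12)$ with the following property. Let $y$ be any random function with $|y|\le y^\sharp$, where $y^\sharp$ is deterministic. Then for every $K$ and $t\ge1$,
\begin{equation}\label{rand}
\big(\E|\wt S(r+t,r)y|_{t,*}^2\big)^{1/2}\lesssim t^{-\nu}\|y\|_2+t^{-K}\|y^\sharp\| .
\end{equation}
No independence between $y$ and $S$ is required.

Average $\wt G(x,x')$ over balls of radius $\delta\sqrt t$ in both variables. Step 1 for $H=L^2(\R^n)$ and \eqref{nash} give
\[
t^{n/2}\|\wt G(x,x')\|_q\le C_q\delta^{-n}t^{-\beta/2}+C\delta^{2\beta}.
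\]
Take for $\delta$ a small negative power of $t$, and interpolate with $|\wt G|\le\Gamma_t$. It follows that $\zeta(x')=\int|\wt G(x,x')|\,dx$ satisfies $\|\zeta(x')\|_q\le C_qt^{-4\nu}$ for all $q$, with $\nu>0$ independent of $q$. By Chebyshev's inequality, $\mathbf P(\zeta(x')>t^{-2\nu})\le C_Kt^{-2K}$. Also $\zeta\le2$.

Since $\int\wt G(x,x')\,dx=0$, the Cauchy--Schwarz inequality gives
\[
|(\wt Sy,\varphi)|\le\iint|\wt G(x,x')|\,|y(x')|\,|\varphi(x)-\varphi(x')|\,dx\,dx'\lesssim\|\zeta^{1/2}y\|\,|\varphi|_t .
\]
In the periodic case the integral in $x'$ is the mean over a cell. Splitting according to whether $\zeta>t^{-2\nu}$ proves \eqref{rand}.

\emph{Step 3. Improving the exponent.}
Telescope $S(T,jt)-P^{m-j}$ in \eqref{tel} from the other side:
\[
S(T,0)f-P^mf=\sum_jP^{m-j}y_j+\sum_{j<k}P^{m-k}\wt S_k\,S((k-1)t,jt)\,y_j .
\]
By Lemma \ref{lritt} for the adjoint, $|P^{m-j}y|_{T,*}\lesssim(m-j+1)^{-1/2}|y|_{t,*}$. We estimate the first sum by \eqref{var} and \eqref{yj}. To each term of the second sum we apply \eqref{rand} with $y=S((k-1)t,jt)y_j$. Here $\|y\|_2\lesssim\N_2(t)$, and Lemma \ref{ldet}(b) and \eqref{nash} provide a majorant with $\|y^\sharp\|\lesssim1$. Thus
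\[
\N_2(mt)\le C\Big(\Big(\frac{\log m}m\Big)^{1/2}+m^2t^{-\nu}\Big)\N_2(t)+C_mt^{-1}.
\]
Fix $m$ large, depending on $\eta$. For large $t$ the factor of $\N_2(t)$ is at most $\frac12m^{-1/2+\eta}$, and iteration gives the first statement. Then \eqref{prod} follows from \eqref{rand} with $y=\wt S(t,0)f$ and $\eta=\nu/2$.
\end{proof}

We now remove the loss $t^\eta$ for linear functionals. Fix deterministic $f,\varphi\in H$ and $t>0$. For $0\le s\le t$ let
\[
u(s)=S(s,0)f,\qquad u^*(s)=S(t,s)^*\varphi,\qquad\bar u=\E u,\qquad\bar u^*=\E u^*.
\]
For $I=[s_1,s_2]\subset[0,t]$ put
\[
X(I)=\big(\wt S(s_2,s_1)\bar u(s_1),\bar u^*(s_2)\big).
\]
This variable is centred and $\F_I$-measurable, and $X([0,t])=(\wt u(t),\varphi)$. Let $\mathcal P_L(t)$ be the partition of $[0,t]$ obtained by repeated halving, stopped when the length is at most $L$.

We use an elementary inequality. Let $p,p^*\ge0$ be integrable on $(0,\infty)$. Suppose that for each $t$ we have a family of non-overlapping intervals $I\subset[0,t]$ of length at most $L$. Then
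\begin{equation}\label{conv}
\int_0^\infty\sum_I\Big(\int_Ip(s)\,ds\Big)\Big(\int_Ip^*(t-s)\,ds\Big)dt\le2L\|p\|_{L^1}\|p^*\|_{L^1}.
\end{equation}
Indeed, the sum is at most $\int_{-L}^L(p*p^*)(t+r)\,dr$.

\begin{prop}\label{plin}
For $L\ge2$,
\begin{gather}
\int_0^\infty\Big\|(\wt u(t),\varphi)-\sum_{I\in\mathcal P_L(t)}X(I)\Big\|_2^2dt\lesssim L^{-\nu}\|f\|^2\|\varphi\|^2,\label{lin}\\
\int_0^\infty\|(\wt u(t),\varphi)\|_2^2\,dt\lesssim\|f\|^2\|\varphi\|^2.\label{uni}
\end{gather}
\end{prop}
\begin{proof}
Let $p(s)=\E\|\nabla u(s)\|^2$ and $p^*(s)=\E\|\nabla S(0,-s)^*\varphi\|^2$. Their integrals are at most $C\|f\|^2$ and $C\|\varphi\|^2$. Put $e_I^2=\int_Ip$ and $(e_I^*)^2=\int_Ip^*(t-s)\,ds$. By Lemma \ref{ldet}(a) and stationarity,
\[
\E|u(s_1)|_{|I|}^2\lesssim e_I^2,\qquad\E|u^*(s_2)|_{|I|}^2\lesssim(e_I^*)^2 .
\]
In particular $|X(I)|\lesssim e_Ie_I^*$.

Let $I$ have length $2\ell\ge2$, midpoint $r$ and halves $I_1,I_2$. Let $S_1,S_2$ be the propagators over the halves, and $P=\E S_1=\E S_2$. The defect $\Delta(I)=X(I)-X(I_1)-X(I_2)$ is the centred version of
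\[
\big(\wt S_1\bar u(s_1),P^*\bar u^*(s_2)-\bar u^*(r)\big)+\big(\wt S_2(P\bar u(s_1)-\bar u(r)),\bar u^*(s_2)\big)+\big(\wt S_2\wt S_1\bar u(s_1),\bar u^*(s_2)\big).
\]
We have $\bar u(r)-P\bar u(s_1)=\E\,\wt S_1u(s_1)$. For deterministic $\psi$,
\[
|\E(\wt S_1u(s_1),\psi)|\le\E\big(|u(s_1)|_\ell\,|\wt S_1^*\psi|_{\ell,*}\big)\lesssim\ell^{-1/2+\eta}e_I\|\psi\|.
\]
So $\|\bar u(r)-P\bar u(s_1)\|\lesssim\ell^{-1/2+\eta}e_I$, and the same holds for the adjoint with $e_I^*$. The first two terms of the defect therefore have $L^2(\Omega)$ norm $O(\ell^{-1+2\eta}e_Ie_I^*)$. With \eqref{prod} for the third,
\[
\|\Delta(I)\|_2^2\lesssim\ell^{-1-\nu}(e_Ie_I^*)^2,\qquad\|\Delta(I)\|_\infty\lesssim e_Ie_I^* .
\]

The difference in \eqref{lin} is the sum of $\Delta(I)$ over all generations of the halving with $|I|>L$. For each $t$ and $k$, at most one generation has length in $(2^k,2^{k+1}]$. By \eqref{var} and \eqref{conv}, its contribution has $L^2(\Omega\times\R_+)$ norm $O(2^{-k\nu/2}\|f\|\|\varphi\|)$. Summing over $k$ gives \eqref{lin}. For \eqref{uni}, take $L=2$ and apply \eqref{var} and \eqref{conv} to $\sum X(I)$.
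\end{proof}

These results apply to the coefficient $b$ after the substitution $s=\kappa t$, $z=\sqrt\kappa\,x$. In the cell variables, $\mathcal P_L$ becomes $\mathcal P_{L\kappa}$, and the right-hand sides of \eqref{lin} and \eqref{uni} are multiplied by $\kappa$. Similarly, in the original variables Proposition \ref{pconc} and $\N_2\le C$ give
\begin{equation}\label{strong}
\|\wt u^\eps(t)\|_2\lesssim(h/t)^{1/2-\eta}\|g\|,\qquad t>0,\quad0<\eta<\tfrac12 .
\end{equation}

\section{Asymptotic expansion}

We return to \eqref{pb}. For $\xi\in\eps^{-1}Y^*$ put $\theta=\eps\xi$ and
\[
v(z,s)=\sum_{k\in\mathbb Z^n}\widehat{u^\eps}(\xi+2\pi k/\eps,\eps^2s)\,e^{2\pi ik\cdot z},\qquad m(s)=\la v(\cdot,s)\ra .
\]
Then $\partial_sv=D\cdot(bDv)$ on $\T^n$, and $\|u^\eps(t)\|^2=\int\|v(t/\eps^2)\|^2d\xi$. Let $\Pi_\eps$ be the Fourier projection onto $\eps^{-1}Y^*$. In this representation $\Pi_\eps u^\eps$ corresponds to $m$, and $(1-\Pi_\eps)u^\eps$ to $Qv$. If $\hat g$ has compact support and $\eps$ is small, then $v(0)$ is the constant $\hat g(\xi)$. Set
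\[
M(s)=e^{-s\theta\cdot\aeff\theta},\quad M_\kappa(s)=e^{-s\theta\cdot\aeff_\kappa\theta},\quad\Theta(s)=\int_0^s\theta\cdot\wt A\theta,\quad m_1=m(0)M_\kappa e^{-\Theta},
\]
and $w=v-m(1+i\chi^\theta)$.

\begin{lemma}\label{lbl}
Let $v(0)$ be deterministic with $\|v(0)\|\le1$. Then $\|v(s)\|\le e^{-\lambda|\theta|^2s}$, and
\begin{gather}
\|w(s)\|+\Big(\int_s^{s+1}\|Dw\|^2\Big)^{1/2}\lesssim|\theta|^2e^{-c|\theta|^2s}+e^{-cs}\|w(0)\|,\label{w}\\
|m-m_1|\lesssim|\theta|e^{-c|\theta|^2s},\qquad\|m-m(0)M_\kappa\|_2\lesssim\sqrt{\kappa_+}\,|\theta|e^{-c|\theta|^2s}.\label{m}
\end{gather}
Here $\|w(0)\|\lesssim1$, and $\|w(0)\|\lesssim|\theta|$ if $v(0)=1$. Consequently, for every $\alpha>0$,
\begin{equation}\label{op}
\E\int_0^\infty\|u^\eps-u_\kappa\|^2dt\lesssim(\eps^2+\eps^\alpha)\|g\|^2 .
\end{equation}
\end{lemma}
\begin{proof}
The bound on $v$ follows from $\|Dv\|\ge|\theta|\|v\|$. Since $Dv=im(\theta+\nabla\chi^\theta)-m\theta\chi^\theta+Dw$, the cell problem gives
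\begin{gather}
m'=i\theta\cdot\la bDv\ra=-(\theta\cdot A\theta)m+\mathcal R,\qquad\mathcal R=i\theta\cdot\la b(Dw-m\theta\chi^\theta)\ra,\label{meq}\\
\partial_sw=Q\big[D\cdot(bDw)-m\theta\cdot b(\theta+\nabla\chi^\theta)-mD\cdot(b\theta\chi^\theta)\big]-im'\chi^\theta .\label{weq}
\end{gather}
Apply \eqref{en} with $F=C|\theta|^2\big(|m|(1+\|\nabla\chi_\kappa\|)+\|Dv\|\big)$. Since $\int_s^{s+1}F^2\lesssim|\theta|^4\|v(s)\|^2$, we obtain \eqref{w}. Hence
\[
\int_s^{s+1}|\mathcal R|\lesssim|\theta|^3e^{-c|\theta|^2s}+|\theta|e^{-cs}.
\]
By \eqref{coer}, $\exp(-\int_r^s\theta\cdot A\theta)\lesssim e^{-\lambda|\theta|^2(s-r)}$. Duhamel's formula for \eqref{meq} now gives the first bound in \eqref{m}. Also $|m_1-m(0)M_\kappa|\lesssim|\Theta|e^{-\lambda|\theta|^2s}$, so Lemma \ref{lclt}(i) gives the second.

Squaring that bound and integrating in $t=\eps^2s$ and $\xi$ proves \eqref{op} for $\Pi_\eps(u^\eps-u_\kappa)$. For the rest use $\|(1-\Pi_\eps)u\|\lesssim\eps\|\nabla u\|$ and the energy inequality.
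\end{proof}

Let $\alpha=2$. Denote by $\chi_2^\xi$ the stationary zero mean solution of
\[
\partial_s\chi_2^\xi=\dv(a\nabla\chi_2^\xi)-Q\big[\xi\cdot a(\xi+\nabla\chi^\xi)\big]-\dv(a\xi\chi^\xi),
\]
which exists by \eqref{en}. Put $\mu^\xi(s)=\xi\cdot\la a(\nabla\chi_2^\xi-\xi\chi^\xi)\ra$ and $\mu(\xi)=\E\mu^\xi$. This is a real cubic form. We write $\mu\partial^3$ for the real differential operator with symbol $i\mu(\xi)$.

\begin{lemma}\label{lmu}
Let $\alpha=2$, $v(0)=1$ and $s=t/\eps^2$. Then $\eps^{-1}(m-m_1)(s)-it\mu(\xi)M(s)\to0$ in $L^2(\Omega\times(0,T))$, uniformly for bounded $\xi$.
\end{lemma}
\begin{proof}
By \eqref{meq} and \eqref{w}, $m'=O(\eps^2)$ in $L^2(s,s+1)$. By \eqref{weq}, the function $w_2=w-m\chi_2^\theta$ satisfies
\[
\partial_sw_2=QD\cdot(aDw_2)+mQ\big[D\cdot(aD\chi_2^\theta)-\dv(a\nabla\chi_2^\theta)-i\theta\cdot a\theta\chi^\theta\big]-m'(i\chi^\theta+\chi_2^\theta).
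\]
The source is $O(\eps^3)$ in $L^2(s,s+1;H^{-1})$, and $w_2(0)=O(\eps)$. So \eqref{en} gives
\[
\mathcal R=i\eps^3m\mu^\xi+O(\eps^4+\eps^2e^{-cs})\quad\text{in }L^1(s,s+1).
\]
Duhamel's formula and $m=m_1+O(\eps)$ yield $m-m_1=i\eps^3m_1\int_0^s\mu^\xi+O(\eps^2)$. It remains to use \eqref{m} and the ergodic theorem.
\end{proof}

For $\alpha>2$ put $e_\theta=e^{i\theta\cdot z}$, $f_\theta=e_\theta(1+i\theta\cdot\chi_+)$ and $\varphi_\theta=e_\theta(1+i\theta\cdot\chi_+^*)$. From now on $S$ is the propagator of $b$.

\begin{lemma}\label{lfast}
Let $\alpha>2$, and fix $\xi$ and $L$. As $\eps\to0$,
\begin{gather}
\int_0^{T/\eps^2}\big\|\nabla\big(S(s,0)e_\theta-M(s)f_\theta\big)\big\|_2^2\,ds\to0,\label{f1}\\
\int_0^{L\kappa}\big\|\nabla\big(S(s,0)f_\theta-f_\theta\big)\big\|_2^2\,ds=o(\eps^2\kappa).\label{f2}
\end{gather}
The same holds for the adjoint evolution, with $\varphi_\theta$ in place of $f_\theta$.
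\end{lemma}
\begin{proof}
Put $E=\xi+\nabla(\xi\cdot\chi_+)$, so that $\nabla f_\theta=i\eps e_\theta E+O(\eps^2)$ in $L^2$. We have $S(s,0)e_\theta=e_\theta v$ with $v(0)=1$. The gradient in \eqref{f1} therefore equals
\[
e_\theta\big[i\eps m(\xi+\nabla\chi^\xi-E)+i\eps(m-M)E+Dw+O(\eps^2)\big].
\]
So \eqref{f1} follows from Lemma \ref{lcor}, \eqref{w} and \eqref{m}.

Let $y=S(s,0)f_\theta-f_\theta$, and let time integrals run over $(0,L\kappa)$. The energy inequality gives
\[
\lambda\int\|\nabla y\|^2\le\Big|\int(b\nabla f_\theta,\nabla y)\Big|,\qquad\sup_s\|y\|^2+\int\|\nabla y\|^2\lesssim\eps^2\kappa .
\]
Fix $\omega$. Approximate $a(z,\tau)E(z)$ within $\delta$ in $L^2(\T^n\times(0,L))$ by a smooth field, and integrate by parts against that field. We get
\[
\Big|\int(b\nabla f_\theta,\nabla y)\Big|\lesssim\eps^2\kappa\big(\delta+\eps+C_{\delta,\omega}\sqrt\kappa\big).
\]
Dominated convergence gives \eqref{f2}. For the adjoint, apply these arguments to $a^T(z,-\tau)$. Its effective matrix is $(\aeff)^T$, so $M$ is unchanged.
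\end{proof}

\section{Main results}\label{s7}

Since $\nabla^2u^0$ solves the homogenized equation, the mild solution of \eqref{spde} is $U^0=W_t:\nabla^2u^0$. By Plancherel's identity,
\begin{equation}\label{heat}
\int_0^\infty\big(\|\nabla u^0\|^2+t\|\nabla^2u^0\|^2+t^2\|\nabla^3u^0\|^2\big)dt\lesssim\|g\|^2 .
\end{equation}
Put $V^\eps=W^\eps(t):\nabla^2u^0$. By Lemma \ref{lclt}(iii), $V^\eps\to U^0$ in law in $L^2(\R^n\times(0,T))$ when $g\in H^2$. By \eqref{heat} and density, this holds for all $g\in L^2$.

\begin{thm}\label{t1}
Let $\alpha>0$ and $n\ge1$, and assume \emph{H1--H3}. For every $\sigma>0$,
\[
\E\int_0^T\big\|\eps^{-\alpha/2}(u^\eps-\E u^\eps)-V^\eps\big\|_{H^{-\sigma}(\R^n)}^2dt\to0\qquad\text{as }\eps\to0.
\]
In particular, $\eps^{-\alpha/2}(u^\eps-\E u^\eps)$ converges in law in $L^2(0,T;H^{-\sigma}(\R^n))$ to the solution of \eqref{spde}, where $W$ has covariance $\Lambda$.
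\end{thm}

\begin{thm}\label{t2}
Assume \emph{H1--H3}. With the correctors evaluated at $(x/\eps,t/\eps^2)$, set
\[
U^\eps=\begin{cases}
\eps^{-\alpha/2}(u^\eps-u_\kappa),&\alpha<2,\\
\eps^{-1}(u^\eps-u^0)-\chi_1\cdot\nabla u^0-t\mu\partial^3u^0,&\alpha=2,\\
\eps^{-\alpha/2}\big(u^\eps-\E u^\eps-\eps(\chi_\kappa-\E\chi_\kappa)\cdot\nabla\Pi_\eps u_\kappa\big),&\alpha>2.
\end{cases}
\]
Then $U^\eps-V^\eps\to0$ in $L^2(\Omega\times\R^n\times(t_0,T))$ for every $t_0>0$. Hence $U^\eps\to U^0$ in law in the strong topology of $L^2(\R^n\times(t_0,T))$. One may take $t_0=0$ if $\alpha\le2$, and also if $g\in H^\sigma(\R^n)$ for some $\sigma>0$.
\end{thm}

For $\alpha=2$, the function $U^0+t\mu\partial^3u^0$ solves \eqref{spde} with the additional drift $\mu\partial^3u^0\,dt$. This is the limit equation of \cite{KPP15}. We do not know whether $t_0=0$ is allowed for all $g\in L^2$ when $\alpha>2$.

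\begin{proof}[Proof of Theorems \ref{t1} and \ref{t2} for $\alpha\le2$]
By \eqref{op}, \eqref{heat} and $|\chi_1|\le C$, the linear maps $g\mapsto U^\eps-V^\eps$ into $L^2(\Omega\times\R^n\times(0,T))$ are uniformly bounded. So we may assume that $\hat g$ has compact support, and work with $v(0)=1$ and bounded $\xi$. Let $s=t/\eps^2$.

By Lemma \ref{lclt}(i),(ii), $h^{-1/2}\Theta(s)-\xi\cdot W^\eps(t)\xi\to0$ in $L^2(\Omega)$, with the bound $C\sqrt t$. The variables $|W^\eps(t)|^2$ are uniformly integrable, since $W^\eps(t)$ converges in law together with its second moments. Since $\Theta$ is bounded, $|e^{-\Theta}-1+\Theta|\lesssim\min(|\Theta|,\Theta^2)$. Therefore
\[
h^{-1/2}(m_1-M_\kappa)+M\,\xi\cdot W^\eps(t)\xi\to0\quad\text{in }L^2(\Omega\times(0,T)).
\]
Note that $-M\,\xi\cdot W^\eps\xi$ is the Fourier multiplier of $g\mapsto V^\eps$.

If $\alpha<2$, Lemma \ref{lbl} gives $\|v-m_1\|\lesssim\eps=o(\sqrt h)$, and Theorem \ref{t2} follows. If $\alpha=2$, write
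\[
\eps^{-1}\big(v-M(1+i\chi^\theta)\big)=\eps^{-1}(m_1-M)+\eps^{-1}(m-m_1)+i(m-M)\chi^\xi+\eps^{-1}w .
\]
The last two terms tend to zero in mean square by \eqref{m} and \eqref{w}. The second term is given by Lemma \ref{lmu}. This proves Theorem \ref{t2} for $\alpha=2$.

Theorem \ref{t1} follows by subtracting expectations. For $\alpha=2$ we also need $\wt\chi_1\cdot\nabla u^0\to0$ in $L^2(\Omega\times(0,T);H^{-\sigma})$. If $\hat g$ has compact support, this holds because the spectrum of the product lies outside $\eps^{-1}Y^*$ for small $\eps$. The general case follows by density.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1} for $\alpha>2$]
We have $\|(1-\Pi_\eps)\wt u^\eps\|_{H^{-\sigma}}\lesssim\eps^\sigma\|\wt u^\eps\|$. By \eqref{strong} with small $\eta$, this is $o(\sqrt h)$ in $L^2(\Omega\times(0,T))$. So it suffices to prove that
\begin{equation}\label{low}
h^{-1/2}\Pi_\eps\wt u^\eps-V^\eps\to0\quad\text{in }L^2(\Omega\times\R^n\times(0,T)).
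\end{equation}
Apply \eqref{uni} on the space of functions $e_\theta p$, with $f=e_\theta v(0)$ and $\varphi=e_\theta$. This gives
\[
\int_0^\infty\|\wt m(t/\eps^2)\|_2^2\,dt\lesssim h\|v(0)\|^2 .
\]
By density and dominated convergence in $\xi$, we may thus fix $\xi\ne0$ and take $v(0)=1$. We must show that
\begin{equation}\label{goal}
\int_0^T\big\|\wt m(s)+\sqrt h\,M(s)\,\xi\cdot W^\eps(t)\xi\big\|_2^2\,dt=o(h),\qquad s=t/\eps^2 .
\end{equation}

Fix $L\ge2$. The times $t\le Lh$ contribute $o(h)$ by \eqref{m} and Lemma \ref{lclt}(iii). For $t>Lh$, the intervals $I=[s_1,s_2]$ of $\mathcal P_{L\kappa}(s)$ have a common length in $(L\kappa/2,L\kappa]$. Below, errors are measured by the square of their $L^2(\Omega\times(Lh,T))$ norm. By \eqref{lin} with $f=\varphi=e_\theta$, we may replace $\wt m(s)$ by $\sum_IX(I)$ with an error $O(L^{-\nu}h)$.

Next we replace $\bar u(s_1)$ by $M(s_1)f_\theta$, and $\bar u^*(s_2)$ by $M(s-s_2)\varphi_\theta$. For $r\in I$,
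\begin{multline*}
S(r,s_1)\big(u(s_1)-M(s_1)f_\theta\big)=\big(u(r)-M(r)f_\theta\big)+\big(M(r)-M(s_1)\big)f_\theta\\
+M(s_1)\big(f_\theta-S(r,s_1)f_\theta\big).
\end{multline*}
By Lemma \ref{ldet}(a), Lemma \ref{lfast} and stationarity,
\[
|\bar u(s_1)-M(s_1)f_\theta|_{|I|}^2\le\int_Ip_\eps ,
\]
where $p_\eps$ does not depend on $s$ or $I$, and $\int_0^{T/\eps^2}p_\eps\to0$. The same holds for the adjoint, with a function $p_\eps^*(s-\cdot)$. The other factors satisfy
\[
|\bar u^*(s_2)|_{|I|}^2\lesssim\int_Ip^*(s-\cdot),\qquad|f_\theta|_{|I|}^2\lesssim\int_I\eps^2,
\]
and both integrands have bounded integrals over $(0,T/\eps^2)$. By Lemma \ref{ldet}(b), \eqref{var} and \eqref{conv}, the error of the replacement is $\eps^2L\kappa\cdot o(1)=o(h)$.

We are left with
\[
\frac{M(s)}{M(|I|)}\sum_I\big(\wt S(s_2,s_1)f_\theta,\varphi_\theta\big),
\]
where $M(|I|)\to1$. The equation gives
\[
\big(S(s_2,s_1)f_\theta-f_\theta,\varphi_\theta\big)=-\int_I\big(b\nabla S(r,s_1)f_\theta,\nabla\varphi_\theta\big)dr .
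\]
By \eqref{f2} and the definition of $\Psi$,
\[
\big(\wt S(s_2,s_1)f_\theta,\varphi_\theta\big)=-\eps^2\int_I\xi\cdot\Psi(r/\kappa)\xi\,dr+R_I .
\]
Here $R_I$ is centred and depends only on $b|_I$. Moreover $\|R_I\|_2=o(h)$, and $\|R_I\|_\infty\lesssim Lh$ with a constant independent of $L$. The main terms add up to $-\sqrt h\,\xi\cdot W^\eps(t)\xi$. There are at most $2T/(Lh)$ intervals, so \eqref{var} with $K=2$ gives $\|\sum R_I\|_2^2\lesssim o(h)+h/L$.

Altogether, the left side of \eqref{goal} is at most $CL^{-\nu}h+o(h)$, with $C$ independent of $L$. Let $L\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2} for $\alpha>2$]
By \eqref{low}, it remains to show that
\[
Z^\eps=(1-\Pi_\eps)\wt u^\eps-\eps\wt\chi_\kappa\cdot\nabla\Pi_\eps u_\kappa
\]
is $o(\sqrt h)$ in mean square. For a given $\theta$ it is represented by $Z=Q\wt v-im(0)M_\kappa\wt\chi^\theta$.

Put $\delta=1/10$, $R=\eps^{-4\delta}$ and $\Upsilon=\sqrt\kappa\,\eps^{-\eta}$. Here $\eta>0$ is arbitrarily small and may change from line to line. For deterministic $f$ and $\ell\le T/\eps^2$, Proposition \ref{pconc} gives
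\begin{equation}\label{ups}
\|\wt S(r+\ell,r)f\|_2\lesssim\Upsilon\ell^{-1/2}|f|_\ell .
\end{equation}

Let $S_\theta=e_{-\theta}S(s,s-R)e_\theta$, acting on periodic functions, and let $G$ be the kernel of $S(s,s-R)$. Consider
\[
\Phi(\theta)=\wt S_\theta1=\int\wt G(\cdot,z')\,e^{i\theta\cdot(z'-\,\cdot)}dz',\qquad\theta\in\R^n,
\]
as a function with values in $L^2(\Omega\times\T^n)$. By \eqref{ups} and continuity, $\|\Phi\|_2\lesssim\Upsilon R^{-1/2}$ for all $\theta$. By \eqref{nash}, $\|\nabla_\theta^j\Phi\|_2\le C_jR^{j/2}$. We use the Landau--Kolmogorov inequality
\[
\sup\|\Phi^{(k)}\|\le C_j\big(\sup\|\Phi\|\big)^{1-k/j}\big(\sup\|\Phi^{(j)}\|\big)^{k/j}
\]
along lines, with $j$ large. It yields $\|\nabla_\theta\Phi\|_2\lesssim\Upsilon$ and $\|\nabla_\theta^2\Phi\|_2\lesssim\Upsilon R^{1/2}$.

Since $\theta\cdot z+\chi^\theta$ solves the equation, \eqref{en} gives
\[
\int G(z,z')\,\theta\cdot(z'-z)\,dz'=\chi^\theta(s)-S_0\chi^\theta(s-R)=\chi^\theta(s)+O(|\theta|e^{-cR})
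\]
in $L^2(\T^n)$. Also $\Phi(0)=0$. Hence
\begin{equation}\label{chi}
\|\wt\chi_\kappa\|_2\lesssim\Upsilon,\qquad\|\Phi(\theta)-i\wt\chi^\theta(s)\|_2\lesssim|\theta|^2\Upsilon R^{1/2}+e^{-cR}.
\end{equation}

Let $|\theta|\le\eps^{1-\delta}$, $\|v(0)\|\le1$ and $2R\le s\le T/\eps^2$. By Lemma \ref{lbl}, $\E v(s-R)=m(0)M_\kappa(s)+v'$ with $\|v'\|\lesssim\eps^{1-\delta}$. The bound \eqref{w} holds pathwise for any initial function, so the operator $QS_\theta$ has norm $O(\eps^{1-\delta})$. Now $Z(s)$ is the centred version of
\[
m(0)M_\kappa(s)\,Q\big(\Phi(\theta)-i\wt\chi^\theta(s)\big)+Q\wt S_\theta v'+QS_\theta\,\wt v(s-R).
\]
By \eqref{chi}, the first term is $O(\Upsilon\eps^{2-4\delta})$. By \eqref{ups}, the other two are $O(\Upsilon R^{-1/2}\eps^{1-\delta})$. Thus
\begin{equation}\label{Z}
\|Z(s)\|_2\lesssim\Upsilon\eps^{1+\delta}=\sqrt h\,\eps^{\delta-\eta}.
\end{equation}
If $|\theta|>\eps^{1-\delta}$ and $t\ge t_0>0$, then $v$ and $M_\kappa$ are $O(\exp(-\lambda t_0\eps^{-2\delta}))$. This proves the theorem for $t_0>0$.

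Finally let $g\in H^\sigma$. Write $g=g_1+g_2$, where $\hat g_1=\hat g\,\mathbf 1_{|\xi|\le\eps^{-\delta}}$. Then $\|g_2\|\lesssim\eps^{\sigma\delta}$. By \eqref{strong} and \eqref{chi}, the contribution of $g_2$ to $Z^\eps$ is $O(\sqrt h\,\eps^{\sigma\delta-\eta})$. For $g_1$ we may take $v(0)=1$, and by \eqref{Z} only the times $s\le2R$ remain. There \eqref{ups}, \eqref{chi} and $|e_\theta|_\ell\le|\theta|\sqrt\ell$ give $\|Z(s)\|_2\lesssim\Upsilon|\theta|$. Hence
\[
\eps^2\int_0^{2R}\|Z(s)\|_2^2\,ds\lesssim h\,\eps^{2-6\delta-2\eta}=o(h).\qedhere
\]
\end{proof}

\section{Diffusive case and sharpness of the mixing condition}

Let $a(z,\tau)=\mathrm a(z,X_\tau)$, where $X$ is a stationary diffusion whose generator satisfies conditions A1--A3 of \cite{KPP15}. By \cite[Section 2]{PV}, the strong mixing coefficient of $X$ decays faster than any power. So H3(b) holds for every $\alpha$. Theorems \ref{t1} and \ref{t2} therefore apply in every dimension to any measurable $\mathrm a$ satisfying H1.

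We do not claim that H3(b) is optimal for $\alpha>2$. Condition H3(a) is optimal for every $\alpha$. The example below is a Gaussian construction of the type studied by Helson and Sarason \cite{HS}.

\begin{thm}\label{t3}
Let $\varrho>0$ be non-increasing, with $\varrho(r)\to0$ and $\sum_k\varrho(2^k)=\infty$. There is a field $a$ satisfying \emph{H1} with $\rho(r)\le C\varrho(r)$ for $r\ge4$, such that for all $\alpha,\sigma>0$ and $g\ne0$,
\[
\eps^{-\alpha}\,\E\int_0^T\|u^\eps-\E u^\eps\|_{H^{-\sigma}}^2\,dt\to\infty .
\]
\end{thm}
\begin{proof}
For $y\in\R\setminus\{0\}$ set
\[
\beta_k(y)=2^{-k}\int_0^{2^k}e^{iys}ds,\qquad c_k=\min\big(\tfrac12,\varrho(2^{k+1})\big),\qquad\phi=\beta_0\prod_{k\ge1}(1+c_k\beta_k).
\]
We have $|\beta_k|\le\min(1,2^{1-k}/|y|)$ and $c_k\to0$. So the product converges, all its subproducts are $O(1+|y|^{-1/4})$, and $\phi\in L^2(\R)$. Since $\operatorname{Re}\beta_k\ge\frac12$ for $2^k|y|\le1$ and $\sum c_k=\infty$, we have $|\phi(y)|\to\infty$ as $y\to0$. Let $X$ be the centred stationary Gaussian process with spectral density $|\phi|^2$, and take $a=(2+\tanh X_\tau)\mathbf I$.

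Let $2^{J+1}\le r<2^{J+2}$. Write $\phi=\phi_J\psi_J$, where $\psi_J$ is the product over $k>J$. Since $|\operatorname{Im}\beta_k|\lesssim\min(2^k|y|,2^{-k}|y|^{-1})$, we have $|\arg\psi_J|\lesssim c_{J+1}\le\varrho(r)$.

Let $p$ and $p'$ be trigonometric sums with frequencies in $[r,\infty)$ and $(-\infty,0]$, respectively. The spectrum of $|\phi_J|^2$ lies in $[-2^{J+1},2^{J+1}]$, and the partial products of $\psi_J^2$ have non-negative spectrum. By dominated convergence, $\int p\,\overline{p'}\,|\phi_J|^2\psi_J^2\,dy=0$. Hence
\[
\Big|\int p\,\overline{p'}\,|\phi|^2dy\Big|=\Big|\int p\,\overline{p'}\,|\phi|^2\big(1-e^{2i\arg\psi_J}\big)dy\Big|\lesssim\varrho(r)\,\|p\phi\|\,\|p'\phi\| .
\]
For Gaussian processes the maximum correlation equals the supremum of the correlations of linear functionals \cite{KR}. Thus $\rho(r)\lesssim\varrho(r)$.

Projection onto the first Wiener chaos gives $\operatorname{Var}\int_0^N\tanh X\ge c\operatorname{Var}\int_0^NX$. Divided by $N$, the latter variance tends to infinity, because the spectral density does so at the origin. Finally,
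\[
\widehat{u^\eps}(\xi,t)=\hat g(\xi)\exp\Big(-|\xi|^2h\int_0^{t/h}(2+\tanh X_\tau)\,d\tau\Big),
\]
and the exponent lies in the fixed interval $[-3t|\xi|^2,-t|\xi|^2]$, where the exponential is bi-Lipschitz. So $h^{-1}\operatorname{Var}\widehat{u^\eps}(\xi,t)\to\infty$ whenever $t>0$, $\xi\neq0$ and $\hat g(\xi)\ne0$. Fatou's lemma completes the proof.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{ABM} S. Armstrong, A. Bordas, J.-C. Mourrat, Quantitative stochastic homogenization and regularity theory of parabolic equations, Anal. PDE 11 (2018).
\bibitem{AKM} S. Armstrong, T. Kuusi, J.-C. Mourrat, The additive structure of elliptic homogenization, Invent. Math. 208 (2017).
\bibitem{Ar} D. G. Aronson, Non-negative solutions of linear parabolic equations, Ann. Scuola Norm. Sup. Pisa 22 (1968).
\bibitem{BS} M. Sh. Birman, T. A. Suslina, Second order periodic differential operators. Threshold properties and homogenization, St. Petersburg Math. J. 15 (2004).
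\bibitem{DP} H. Dehling, W. Philipp, Almost sure invariance principles for weakly dependent vector-valued random variables, Ann. Probab. 10 (1982), 689--701.
\bibitem{DGO} M. Duerinckx, A. Gloria, F. Otto, The structure of fluctuations in stochastic homogenization, Comm. Math. Phys. 377 (2020).
\bibitem{GX} J. Geng, Q. Xu, Sharp error estimates in stochastic homogenization of parabolic systems with time-dependent coefficients, arXiv:2605.18201.
\bibitem{GO} A. Gloria, F. Otto, The corrector in stochastic homogenization: optimal rates, stochastic integrability, and fluctuations, arXiv:1510.08290.
\bibitem{HS} H. Helson, D. Sarason, Past and future, Math. Scand. 21 (1967).
\bibitem{I62} I. A. Ibragimov, Some limit theorems for stationary processes, Theory Probab. Appl. 7 (1962), 349--382.
\bibitem{I75} I. A. Ibragimov, A note on the central limit theorems for dependent random variables, Theory Probab. Appl. 20 (1975), 135--141.
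\bibitem{Kh} R. Z. Khasminskii, On stochastic processes defined by differential equations with a small parameter, Theory Probab. Appl. 11 (1966).
\bibitem{KP} M. Kleptsyna, A. Piatnitski, Homogenization of random parabolic operators, in: Homogenization and Applications to Material Sciences (Nice, 1995), GAKUTO Internat. Ser. Math. Sci. Appl. 9.
\bibitem{KPP15} M. Kleptsyna, A. Piatnitski, A. Popier, Homogenization of random parabolic operators. Diffusion approximation, Stochastic Process. Appl. 125 (2015); arXiv:1307.2547.
\bibitem{KPP22} M. Kleptsyna, A. Piatnitski, A. Popier, Asymptotic decomposition of solutions to parabolic equations with a random microstructure, arXiv:2010.00240.
\bibitem{KPP24} M. Kleptsyna, A. Piatnitski, A. Popier, Higher order homogenization for random non-autonomous parabolic operators, Stoch. Partial Differ. Equ. Anal. Comput. (2024); arXiv:1612.07478.
\bibitem{KPP26} M. Kleptsyna, A. Piatnitski, A. Popier, Homogenization of nonlocal equations in randomly evolving media. Diffusion approximation, arXiv:2602.09584.
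\bibitem{KR} A. N. Kolmogorov, Yu. A. Rozanov, On strong mixing conditions for stationary Gaussian processes, Theory Probab. Appl. 5 (1960).
\bibitem{Na} J. Nash, Continuity of solutions of parabolic and elliptic equations, Amer. J. Math. 80 (1958).
\bibitem{PV} E. Pardoux, A. Yu. Veretennikov, On the Poisson equation and diffusion approximation. I, Ann. Probab. 29 (2001).
\bibitem{Ut} S. A. Utev, Central limit theorem for dependent random variables, in: Probability Theory and Mathematical Statistics, Vol. II, Mokslas, Vilnius, 1990.
\bibitem{ZKO} V. V. Zhikov, S. M. Kozlov, O. A. Oleinik, Averaging of parabolic operators, Trudy Moskov. Mat. Obshch. 45 (1982).
\end{thebibliography}

\end{document}
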